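# An elementary proof of Mishiba's coaction theorem for multiple zeta values in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishiba proved that Thakur's multiple zeta values modulo $\zeta_A(q-1)$ form a Hopf algebra with non-trivial antipode, and that this Hopf algebra coacts on the algebra of multiple zeta values. The known proofs rest on Chang's grading theorem and on the proof of Thakur's basis conjecture, and through these on the Anderson–Brownawell–Papanikolas criterion. We give a short proof, over every coefficient ring Mishiba allows, that uses none of these results. The linear independence behind the theorem is reduced to linear algebra and one observation: if $\gamma\in\mathbb F_q(z)$, every pole of $\gamma^q-\gamma$ has order divisible by $q$.

## 1. Introduction

### 1.1. The theorem

Let $q$ be a power of a prime $p$. Put $A=\mathbb F_q[\theta]$, $k=\mathbb F_q(\theta)$ and $k_\infty=\mathbb F_q((1/\theta))$. Let $\mathbb C_\infty$ be the completion of an algebraic closure of $k_\infty$, and let $\bar k$ be the algebraic closure of $k$ in $\mathbb C_\infty$. For $d\ge0$ put
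$$L_d=\prod_{i=1}^d(\theta-\theta^{q^i}),\qquad u_d=\frac1{L_d},\qquad \sigma_d(s)=\sum_{h\in A\text{ monic},\ \deg h=d}h^{-s}.$$

We write an index $(s_1,\dots,s_r)$ of positive integers as a word $a=x_{s_1}\cdots x_{s_r}$, of *length* $r$ and *weight* $|a|=\sum s_i$. Define
$$\zeta_A(a)=\sum_{d_1>\dots>d_r\ge0}\sigma_{d_1}(s_1)\cdots\sigma_{d_r}(s_r),$$
$$\mathcal L(a)=\sum_{d_1>\dots>d_r\ge0}u_{d_1}^{s_1}\cdots u_{d_r}^{s_r},\qquad
\mathcal L^{\rm inv}(a)=(-1)^r\sum_{0\le d_1\le\dots\le d_r}u_{d_1}^{s_1}\cdots u_{d_r}^{s_r}.$$
All three equal $1$ on the empty word $\varnothing$.

Fix any $\mathbb F_p[L_1]$-subalgebra $R$ of $\bar k$. Let $\mathcal Z_n$ be the $R$-span of the $\zeta_A(a)$ with $|a|=n$, and let $\mathcal Z=\sum_n\mathcal Z_n$. This is a graded $R$-algebra, and $\mathcal Z_n$ is also spanned by the $\mathcal L(a)$ with $|a|=n$. These known facts are reproved in Proposition 6. Put $\overline{\mathcal Z}=\mathcal Z/\zeta_A(q-1)\mathcal Z$, and denote classes in $\overline{\mathcal Z}$ by a bar.

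**Theorem 1** (Mishiba [M, Theorem 1.3.4]). *There are $R$-algebra homomorphisms*
$$\Delta_{\mathcal Z}:\mathcal Z\to\mathcal Z\otimes_R\overline{\mathcal Z},\quad
\overline\Delta:\overline{\mathcal Z}\to\overline{\mathcal Z}\otimes_R\overline{\mathcal Z},\quad
\overline\varepsilon:\overline{\mathcal Z}\to R,\quad
\overline S:\overline{\mathcal Z}\to\overline{\mathcal Z}$$
*such that, for every word $a$,*
$$\Delta_{\mathcal Z}\mathcal L(a)=\sum_{a=a'a''}\mathcal L(a')\otimes\overline{\mathcal L}(a''),\qquad
\overline\Delta\,\overline{\mathcal L}(a)=\sum_{a=a'a''}\overline{\mathcal L}(a')\otimes\overline{\mathcal L}(a''),$$
$$\overline\varepsilon\,\overline{\mathcal L}(a)=\delta_{a,\varnothing},\qquad
\overline S\,\overline{\mathcal L}(a)=\overline{\mathcal L}^{\rm inv}(a).$$
*They make $\overline{\mathcal Z}$ a connected graded Hopf algebra and $\mathcal Z$ a graded right comodule over it. The antipode satisfies $\overline S^2=\mathrm{id}$ and $\overline S\ne\mathrm{id}$.*

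### 1.2. Previous proofs

The maps in Theorem 1 are defined on numbers, so they must respect every linear relation among those numbers. The main difficulty is to show that there are no unexpected relations. Let $W$ be the set of words, including $\varnothing$, in the letters $x_s$ with $q\nmid s$. This set was studied by Ngo Dac [ND].

**Theorem 2** ([C] together with [CCM] or [IKLNP]). *The numbers $\mathcal L(a)$, $a\in W$, are linearly independent over $\bar k$.*

In the known proof, Chang's theorem [C] reduces this to independence over $k$ in a fixed weight. That case is the core of the proof of Thakur's basis conjecture by Chang–Chen–Mishiba [CCM] and Im–Kim–Le–Ngo Dac–Pham [IKLNP]. It proceeds by induction on the weight, determines the solution spaces of systems of Frobenius difference equations, and needs a further argument in weights divisible by $q-1$. Both stages use the transcendence criterion of Anderson–Brownawell–Papanikolas [ABP].

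Mishiba quotes these results, together with a spanning family of relations $\mathscr A(\mathfrak s;m;\mathfrak n)$ originating in [To, ND, CCM]. He computes the coproduct of this family by an inductive lemma. He proves $\overline S\ne\mathrm{id}$ in three cases, of which $q=2$ requires a computation in weight six. Tsui [Ts] gave another construction of the coaction when $R\supset\mathbb F_p(L_1)$, from the same quoted results.

The algebraic part has since become shorter. The relations with $m=1$, called *carry relations*, suffice (Im–Kim–Ngo Dac [IKN]; see also Hu–Huang–Lai–Li [HHLL]). Lai [Lai, §2.3] computed their coproduct in order to construct derivations. The shortest proof of Theorem 1 that I can assemble from the literature therefore consists of the above proof of Theorem 2, the carry relations, Lai's formula, and Mishiba's three cases.

### 1.3. What is new

1. **A short elementary proof of Theorem 2** (§2). Two lemmas replace the ABP criterion, Chang's theorem and the independence proofs of [CCM, IKLNP]. The first specializes a difference equation at $t=0$. The second uses only the fact that a homogeneous linear system with more unknowns than equations has a non-zero solution. All weights are treated at once, no solution space is computed, and divisibility by $q-1$ plays no role.

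2. **A uniform proof that $\overline S\ne\mathrm{id}$** (§4.2). It needs no cases and no computation of relations. It shows the stronger fact that $\overline{\mathcal Z}$ is not cocommutative.

The arguments in §3 and §4.1 follow [IKN, HHLL, Lai], and the lemma in the appendix is also known. They are proved here in full, over $R$.

The only facts quoted without proof are textbook material: Hoffman's harmonic Hopf algebra, general properties of antipodes and of separable field extensions, and Carlitz's recursions. Each is stated where it is used.

## 2. Linear independence

For $f=\sum c_it^i\in\mathbb C_\infty((t))$, define the *twist* $f^{(\nu)}=\sum c_i^{q^\nu}t^i$. Twisting is a field automorphism that preserves $\mathbb C_\infty(t)$. Let $\mathbb T\subset k_\infty[[t]]$ be the ring of series that converge at $t=\theta$. It is complete for the norm $\max_i|c_i\theta^i|$ and stable under $f\mapsto f^{(1)}$.

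We use the standard deformation of $\mathcal L(a)$, as in [AT, C]:
$$\tau=t-\theta^q,\qquad U_d=\prod_{i=1}^d\frac1{t-\theta^{q^i}},\qquad
F_a=\sum_{d_1>\dots>d_r\ge0}U_{d_1}^{s_1}\cdots U_{d_r}^{s_r}.$$
Since $U_d\to0$ in $\mathbb T$, we have $F_a\in\mathbb T$ and $F_a(\theta)=\mathcal L(a)$. Also $U_0=1$ and $U_{d+1}=\tau^{-1}U_d^{(1)}$. Separating the terms whose last summation index is $0$ gives
$$F_\varnothing=1,\qquad F_{ax_s}=\tau^{-|a|-s}F_{ax_s}^{(1)}+\tau^{-|a|}F_a^{(1)}.\tag{1}$$

### 2.1. The series are independent

**Lemma 3.** *The series $F_a$, $a\in W$, are linearly independent over $\mathbb C_\infty(t)$.*

*Proof.* List $W$ in order of non-decreasing weight. Suppose that $c$ is the first word for which $F_c$ depends linearly on its predecessors, and put $n=|c|$. There is then a unique relation
$$\sum_{a\le c}\lambda_aF_a=0,\qquad\lambda_a\in\mathbb C_\infty(t),\quad\lambda_c=1.\tag{2}$$
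Put $\lambda_a=0$ for all other words, including those outside $W$.

*Step 1: a difference equation.* Multiply (2) by $\tau^n$ and substitute (1). Since $W$ is closed under taking prefixes, we obtain
$$\sum_{a\le c}\tau^{n-|a|}\Big(\lambda_a+\sum_s\lambda_{ax_s}\Big)F_a^{(1)}=0.$$
The coefficient of $F_c^{(1)}$ is $1$. Untwisting and using the uniqueness of (2), we get
$$\lambda_a^{(1)}=\tau^{n-|a|}\Big(\lambda_a+\sum_s\lambda_{ax_s}\Big).\tag{3}$$
This holds for all words $a$, because both sides vanish for words not indexed in (2).

*Step 2: the field of coefficients.* Choose $z\in\mathbb C_\infty$ with $z^{1-q}=-\theta^q$, and put $K=\mathbb F_q(z)$. Then $z$ is transcendental over $\mathbb F_q$, and $\tau=t+z^{1-q}\in K[t]$. We claim that every $\lambda_a$ lies in $K(t)$.

Expand each $\lambda_a$ in powers of $1/t$. Twisting acts coefficientwise on these expansions too. If $|a|=n$, then (3) reads $\lambda_a^{(1)}=\lambda_a$, so the coefficients lie in $\mathbb F_q$. If $|a|<n$, write (3) as
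$$\lambda_a=\tau^{-(n-|a|)}\lambda_a^{(1)}-\sum_s\lambda_{ax_s}.$$
In the first term on the right, the coefficient of $t^j$ is a finite $K$-linear combination of $q$th powers of the coefficients of $t^i$ in $\lambda_a$ with $i>j$. Descending induction on $|a|$, and then on $j$, gives $\lambda_a\in K((1/t))$.

Now write $g\lambda_a=h$ with $g,h\in\mathbb C_\infty[t]$ and $g$ monic. Applying a $K$-linear projection $\mathbb C_\infty\to K$ to all coefficients gives such an equation with $g,h\in K[t]$. This proves the claim.

*Step 3: set $t=0$.* Multiply all the $\lambda_a$ by one power of $t$, so that they are all regular at $t=0$ and do not all vanish there. This preserves (3) and the relation $\sum\lambda_aF_a=0$. Put $\gamma_a=z^{n-|a|}\lambda_a(0)\in\mathbb F_q(z)$. At $t=0$, equation (3) becomes
$$\gamma_a^q-\gamma_a=\sum_{q\nmid s}\gamma_{ax_s}z^s.\tag{4}$$

Since $\sum\lambda_a(0)F_a(0)=0$ and $F_\varnothing=1$, some non-empty word $a$ has $\gamma_a\ne0$. Let $vx_j$ be such a word of maximal length. By (4) applied to $vx_s$, we have $\gamma_{vx_s}\in\mathbb F_q$ for every $s$. By (4) applied to $v$, the element $\gamma_v^q-\gamma_v$ is then a non-constant polynomial in $z$ whose degree is not divisible by $q$.

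But if $\gamma_v^q-\gamma_v$ has a pole at $z=\infty$, then so does $\gamma_v$, and the order of the first pole is $q$ times that of the second. This is a contradiction. ∎

*Remark.* The system (3) can have non-zero solutions when $q-1$ divides $n$. For $n=q-1$, one is $\lambda_\varnothing=t^q-\theta^q$, $\lambda_{x_{q-1}}=t-t^q$. The earlier proofs have to determine such solutions and then rule them out. At $t=0$ only the coefficient of the empty word survives, so here they need no separate treatment.

### 2.2. From series to values

The next lemma is a weak analogue of the ABP criterion. It iterates the functional equation, as in Mahler's method (used for Carlitz logarithms by Denis [D]), and then applies the classical argument by simultaneous approximation.

The coefficients of an element of $\mathbb T$ tend to $0$, so we may regard $\mathbb T$ as a subring of $\mathbb F_q[t]((1/\theta))$. Write $\deg$ for the degree in $\theta$. For a vector or matrix, $\deg$ is the largest degree of an entry.

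For $\nu\ge0$ and $f=\sum c_it^i\in\mathbb T$, put
$$f[\nu]=f^{(\nu)}(\theta)=\sum_i c_i^{q^\nu}\theta^i.$$
This defines a ring homomorphism $\mathbb T\to k_\infty$ that maps $A[t]$ into $A$. It has two further properties.

**(a)** For fixed $f\neq0$, we have $\deg f[\nu]\le q^\nu\deg f+O(1)$. Indeed, $c_i^{q^\nu}\theta^i=c_i^{q^\nu-1}\cdot c_i\theta^i$, and the $c_i\theta^i$ are bounded.

**(b)** If $0\ne f\in A[t]$, then $f[\nu]\ne0$ for large $\nu$. Indeed, once $q^\nu$ exceeds the degree of $f$ in $t$, distinct monomials $t^i\theta^j$ of $f$ go to distinct powers $\theta^{i+jq^\nu}$.

**Lemma 4.** *Let $f\in\mathbb T^m$ be a column vector whose entries are linearly independent over $A[t]$. Suppose that $\delta f=Bf^{(1)}$, where $\delta\in A[t]$, $B\in\mathrm{Mat}_m(A[t])$, and $\det B[\nu]\ne0$ for all $\nu\ge0$. Then the entries of $f(\theta)$ are linearly independent over $k$.*

*Proof.* Suppose that $r_0f[0]=0$ for a non-zero row $r_0\in A^m$. Define $r_{\nu+1}=r_\nu B[\nu]\in A^m$. We have $B[\nu]f[\nu+1]=\delta[\nu]f[\nu]$, and $\deg B[\nu]=O(q^\nu)$ by (a). Hence there is a positive integer $C$ such that, for all $\nu$,
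$$r_\nu\ne0,\qquad r_\nu f[\nu]=0,\qquad\deg r_\nu\le Cq^\nu.$$

For each integer $M\ge C$ there are $g_M\in A[t]\setminus\{0\}$, $h_M\in A[t]^m$ and $\eta_M\in\mathbb T^m$ with
$$g_Mf=h_M+\eta_M,\qquad\deg\eta_M<-M.$$
To see this, take $g_M$ of degree at most $mM$ in $\theta$, and require the coefficients of $\theta^{-1},\dots,\theta^{-M}$ in $g_Mf$ to vanish. These are $mM$ homogeneous linear equations over $\mathbb F_q[t]$ in $mM+1$ unknowns.

The vectors $h_M$, $M\ge C$, span $k(t)^m$. Otherwise some non-zero row $\lambda\in A[t]^m$ annihilates all of them. Then for every $M\ge C$,
$$\deg(\lambda f)\le\deg(g_M\lambda f)=\deg(\lambda\eta_M)<\deg\lambda-M.$$
This forces $\lambda f=0$, contrary to the hypothesis.

Fix $m$ of the vectors $h_M$ that form a basis. For each of them,
$$r_\nu h_M[\nu]=-r_\nu\eta_M[\nu].$$
The left side lies in $A$. By (a), the right side has degree at most $Cq^\nu-(M+1)q^\nu+O(1)$, which is negative for large $\nu$. So both sides vanish for large $\nu$. By (b), applied to their determinant, the $m$ vectors $h_M[\nu]$ form a basis of $k^m$ for large $\nu$. Hence $r_\nu=0$, a contradiction. ∎

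### 2.3. Proof of Theorem 2

Fix $n$, and let $F$ be the column of the $F_a$ with $a\in W$ and $|a|\le n$. By (1), we have $\tau^nF=B_0F^{(1)}$, where $B_0$ is a triangular matrix over $A[t]$ with diagonal entries $\tau^{n-|a|}$. Since $\tau[\nu]=\theta-\theta^{q^{\nu+1}}\ne0$, Lemmas 3 and 4 already give independence over $k$. It remains to allow algebraic coefficients.

We use two facts from [Lang, Ch. VIII, §4]. An extension of a field $E$ of characteristic $p$ is separable if it is linearly disjoint from $E^{1/p}$. A separable extension in which $E$ is algebraically closed is linearly disjoint from the algebraic closure of $E$.

Take $E=\bar k\cap k_\infty$. Since $k^{1/p}=k(\theta^{1/p})$ and $\theta$ is not a $p$th power in $k_\infty$, the extension $k_\infty/k$ is separable. Hence $E/k$ is separable, so $E^{1/p}=E(\theta^{1/p})$, and $k_\infty/E$ is separable for the same reason. Thus $k_\infty$ and $\bar k$ are linearly disjoint over $E$. It therefore suffices to prove independence over each finite extension $k'$ of $k$ contained in $k_\infty$.

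Let the column $\omega=(\omega_j)$ be a basis of $k'/k$. By separability, $(\omega_j^q)$ is also a basis. So $\delta_1\omega=B_1\omega^{(1)}$ for some non-zero $\delta_1\in A$ and some matrix $B_1$ over $A$ with $\det B_1\ne0$.

By Lemma 3, the entries $\omega_jF_a$ of the Kronecker product $f=\omega\otimes F$ are linearly independent over $A[t]$. Moreover,
$$\delta_1\tau^nf=(B_1\otimes B_0)f^{(1)},$$
and $\det(B_1\otimes B_0)$ is a power of $\tau$ times a non-zero element of $A$. By Lemma 4, the numbers $\omega_j\mathcal L(a)$ are linearly independent over $k$. This says that the $\mathcal L(a)$ are linearly independent over $k'$. ∎

## 3. The relations

Let $H=\bigoplus H_n$ be the free $R$-module on all words, graded by weight. Juxtaposition denotes concatenation, extended bilinearly. The harmonic product $*$ has unit $\varnothing$ and is defined by
$$x_ia*x_jb=x_i(a*x_jb)+x_j(x_ia*b)+x_{i+j}(a*b).$$

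By Hoffman [H, §3], $(H,*)$ is a commutative graded Hopf algebra with coproduct $\Delta a=\sum_{a=a'a''}a'\otimes a''$. Its antipode $S$ sends $x_{s_1}\cdots x_{s_r}$ to $(-1)^r$ times the sum of all words obtained by cutting $x_{s_r}\cdots x_{s_1}$ into blocks and adding the subscripts within each block. These are identities over $\mathbb Z$, so they hold over $R$.

Let $\mathcal L_{<d}(a)$ and $\mathcal L_{\ge d}(a)$ denote the sum defining $\mathcal L(a)$, restricted to all $d_i<d$ and to all $d_i\ge d$ respectively. Extend all these maps linearly to $H$. Sorting the summation indices by size shows that $\mathcal L_{<d}$ and $\mathcal L$ are multiplicative for $*$, and that $\mathcal L\circ S=\mathcal L^{\rm inv}$.

Put $y=x_{q-1}$, and define
$$P(\varnothing)=x_1,\qquad P(ax_s)=ax_sx_1+ax_{s+1},$$
$$Q(\varnothing)=x_q,\qquad Q(x_sb)=x_qx_sb+x_{q+s}b.$$
The *carry relation* attached to words $a,b$ is
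$$\rho(a,b)=a\,Q(b)-L_1\,P(a)\,(y*b)\ \in H_{|a|+|b|+q}.$$
Let $N$ be the $R$-span of all carry relations. A *Thakur word* is a word in $x_1,\dots,x_q$, possibly empty, that does not end in $x_q$.

**Lemma 5.** *We have $\mathcal L(N)=0$. Modulo $N$, every word is an $R$-linear combination of Thakur words of the same weight.*

*Proof.* Put $u_{-1}=0$, so that $u_{d-1}=(\theta-\theta^{q^d})u_d$ for all $d\ge0$. Then
$$\frac{u_d^q}{u_{d+1}}-\frac{u_{d-1}^q}{u_d}
=u_d^{q-1}\Big((\theta-\theta^{q^{d+1}})-(\theta-\theta^{q^d})^q\Big)=L_1u_d^{q-1}.$$
Telescoping gives Thakur's identity [Th]
$$u_{d-1}^q=L_1u_d\,\mathcal L_{<d}(y).$$
Multiply it by $\mathcal L_{\ge d}(a)\mathcal L_{<d}(b)$ and sum over $d\ge0$:
$$\sum_d\mathcal L_{\ge d}(a)\,u_{d-1}^q\,\mathcal L_{<d}(b)=L_1\sum_d\mathcal L_{\ge d}(a)\,u_d\,\mathcal L_{<d}(y*b).$$
On the left, the first summation index of $b$, if there is one, is either less than $d-1$ or equal to it. So the left side is $\mathcal L(aQ(b))$. On the right, the last summation index of $a$, if there is one, is either greater than $d$ or equal to it. So the right side is $L_1\mathcal L(P(a)(y*b))$. Hence $\mathcal L(\rho(a,b))=0$.

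Next, order the finitely many words of a given weight first by length and then lexicographically. A word $c$ that is not a Thakur word has the form $ax_q$, or the form $ax_{q+s}v$ with $s\ge1$. Put $b=\varnothing$ in the first case and $b=x_sv$ in the second.

We claim that $\rho(a,b)$ equals $c$ plus a combination of larger words. The other word of $aQ(b)$, if any, is longer than $c$. So are the words of $ax_1(y*b)$. The remaining words are at least as long as $c$, and they are lexicographically larger because the last subscript of $a$ has been increased. This proves the claim, and descending induction finishes the proof. ∎

Let $w_n$ be the number of words of weight $n$ in $W$.

**Proposition 6.** *We have $\ker\mathcal L=N$ and $\mathcal L(H_n)=\mathcal Z_n$. Thus $\mathcal Z\cong H/N$ is a graded $R$-algebra. The module $\mathcal Z_n$ is free of rank $w_n$.*

*Proof.* The substitution $x_{jq+i}\mapsto x_q^jx_i$, for $j\ge0$ and $0<i<q$, is a weight-preserving bijection from $W$ to the set of Thakur words. So there are $w_0+\dots+w_n$ Thakur words of weight at most $n$. By Lemma 5 and Theorem 2, their $\mathcal L$-values span a $\bar k$-space of at least that dimension. These values are therefore linearly independent over $\bar k$.

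Lemma 5 now shows that $\ker\mathcal L=N$, and that the values of the Thakur words of weight $n$ form an $R$-basis of $\mathcal L(H_n)$. By Lemma 7 in the appendix, these basis elements lie in $\mathcal Z_n$, and $\mathcal Z_n\subset\mathcal L(H_n)$. ∎

## 4. Proof of Theorem 1

### 4.1. The Hopf algebra and the coaction

In the following sums, $(a',a'')$ runs over the factorizations $a=a'a''$, and likewise for $b$ and $c$. A cut of a word in $aQ(b)$ falls either before or after the first letter coming from $Q(b)$. A cut of a word in $P(a)c$ falls either before or after the last letter coming from $P(a)$. Hence
$$\Delta(aQ(b))=\sum a'\otimes a''Q(b)+\sum aQ(b')\otimes b'',$$
$$\Delta(P(a)c)=\sum a'\otimes P(a'')c+\sum P(a)c'\otimes c''.$$
Since $\Delta$ is multiplicative for $*$ and $y$ is a single letter,
$$\Delta(y*b)=\sum(y*b')\otimes b''+\sum b'\otimes(y*b'').$$
Taking $c=y*b$, by linearity, gives Lai's formula
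$$\Delta\rho(a,b)=\sum a'\otimes\rho(a'',b)+\sum\rho(a,b')\otimes b''-L_1\sum P(a)b'\otimes(y*b'').$$

The algebra homomorphism $\mathcal L\otimes\overline{\mathcal L}$ kills the first two sums by Lemma 5. It kills the third because $\mathcal L(y)=\zeta_A(q-1)$. By Proposition 6, $(\mathcal L\otimes\overline{\mathcal L})\circ\Delta$ therefore induces a graded algebra homomorphism $\Delta_{\mathcal Z}:\mathcal Z\to\mathcal Z\otimes_R\overline{\mathcal Z}$.

This map sends $\zeta_A(q-1)$ to $\zeta_A(q-1)\otimes1$, so it induces $\overline\Delta$. Let $\overline\varepsilon$ be the projection onto $\overline{\mathcal Z}_0=R$. The coassociativity and counit identities for $\overline\Delta$ and $\Delta_{\mathcal Z}$ follow from those in $H$, because $\mathcal L$ and $\overline{\mathcal L}$ are surjective. Thus $\overline{\mathcal Z}$ is a connected graded bialgebra, and $\mathcal Z$ is a graded right comodule over it.

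Over any commutative ring, a connected graded bialgebra has an antipode, bialgebra homomorphisms commute with antipodes, and the antipode of a commutative Hopf algebra is an algebra involution. So $\overline{\mathcal Z}$ has an involutive antipode $\overline S$, and
$$\overline S\,\overline{\mathcal L}(a)=\overline{\mathcal L}(Sa)=\overline{\mathcal L}^{\rm inv}(a).$$

### 4.2. The antipode is non-trivial

An antipode reverses the coproduct, so $\overline S=\mathrm{id}$ would make $\overline{\mathcal Z}$ cocommutative. We show that it is not cocommutative. We may assume $R=\bar k$, because the natural map from $\overline{\mathcal Z}$ over $R$ to $\overline{\mathcal Z}$ over $\bar k$ respects coproducts and its image spans the target.

Let $n=2q+2$. By Proposition 6,
$$\dim\overline{\mathcal Z}_n=w_n-w_{n-(q-1)}.$$
The right side counts the words of weight $n$ in $W$ that do not begin with $x_{q-1}$. Two such words are $x_{q+1}x_{q+1}$ and $x_{q+1}x_1^{q+1}$, so the dimension is at least $2$.

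Choose words $a,b$ of weight $n$ such that $\overline{\mathcal L}(a)$ and $\overline{\mathcal L}(b)$ are linearly independent. The component of $\overline\Delta\,\overline{\mathcal L}(ab)$ in bidegree $(n,n)$ is $\overline{\mathcal L}(a)\otimes\overline{\mathcal L}(b)$, which is not symmetric. This completes the proof of Theorem 1. ∎

## Appendix. Comparing $\zeta_A$ and $\mathcal L$

This lemma serves only to identify $\mathcal Z$, which is defined through $\zeta_A$, with the image of $\mathcal L$. Its first assertion goes back to Carlitz. For the second, see [ND] and [IKN, §3].

**Lemma 7.** *If $a$ is a word in $x_1,\dots,x_q$, then $\zeta_A(a)=\mathcal L(a)$. For every word $a$, we have $\zeta_A(a)\in\mathcal L(H_{|a|})$.*

*Proof.* Let $e_d(X)=\prod_{h\in A,\ \deg h<d}(X-h)$ and $D_d=e_d(\theta^d)$. The polynomial $e_d$ is $\mathbb F_q$-linear, and Carlitz's recursions [G, §3.1] are
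$$e_0=X,\qquad e_{d+1}=e_d^q-D_d^{q-1}e_d,\qquad D_{d+1}=(\theta^{q^{d+1}}-\theta)D_d^q.$$
For $G_d=L_de_d/D_d$, they give $G_{d+1}=G_d-u_d^{q-1}G_d^q$. Hence
$$G_d=X-\sum_{i<d}u_i^{q-1}G_i^q.\tag{5}$$
The product of $X-h$ over the monic $h$ of degree $d$ is $e_d-D_d=-D_d(1-u_dG_d)$. Taking its logarithmic derivative gives
$$\sum_{s\ge1}\sigma_d(s)X^{s-1}=\frac{u_d}{1-u_dG_d}=\sum_{j\ge1}u_d^jG_d^{j-1}.\tag{6}$$
Since $G_d\equiv X\pmod{X^q}$, we get $\sigma_d(s)=u_d^s$ for $s\le q$. This proves the first assertion.

Let $V_n$ be the module of sequences $d\mapsto\mathcal L_{<d}(h)$ with $h\in H_n$. Then $V_mV_n\subset V_{m+n}$. Also, if $v\in V_n$ and $j\ge1$, the sequence $d\mapsto\sum_{i<d}u_i^jv(i)$ lies in $V_{n+j}$.

By (5) and induction on $m\ge1$, the coefficient of $X^m$ in $G_d$, as a sequence in $d$, lies in $V_{m-1}$. By (6), it follows that
$$\sigma_d(s)=\sum_{j=1}^su_d^j\,v_{s,j}(d)\qquad\text{with }v_{s,j}\in V_{s-j}.$$
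The truncations of $\zeta_A$ satisfy $\zeta_{<d}(x_sa)=\sum_{i<d}\sigma_i(s)\zeta_{<i}(a)$. By induction on the length of $a$, the sequence $d\mapsto\zeta_{<d}(a)$ therefore lies in $V_{|a|}$. Letting $d\to\infty$ proves the second assertion. ∎

## References

[ABP] G. W. Anderson, W. D. Brownawell, M. A. Papanikolas, *Determination of the algebraic relations among special Γ-values in positive characteristic*, Ann. of Math. 160 (2004), 237–313.

[AT] G. W. Anderson, D. S. Thakur, *Multizeta values for $\mathbb F_q[t]$, their period interpretation, and relations between them*, Int. Math. Res. Not. (2009), 2038–2055.

[C] C.-Y. Chang, *Linear independence of monomials of multizeta values in positive characteristic*, Compos. Math. 150 (2014), 1789–1808.

[CCM] C.-Y. Chang, Y.-T. Chen, Y. Mishiba, *On Thakur's basis conjecture for multiple zeta values in positive characteristic*, Forum Math. Pi 11 (2023); arXiv:2205.09929.

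[D] L. Denis, *Indépendance algébrique de logarithmes en caractéristique $p$*, Bull. Austral. Math. Soc. 74 (2006), 461–470.

[G] D. Goss, *Basic Structures of Function Field Arithmetic*, Springer, 1996.

[H] M. E. Hoffman, *Quasi-shuffle products*, J. Algebraic Combin. 11 (2000), 49–68.

[HHLL] J. Hu, H. Huang, L. Lai, K. Li, *$\mathbb F_q$-linear relations among Thakur's multiple zeta values in positive characteristic*, arXiv:2608.26636.

[IKLNP] B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac, L. H. Pham, *Zagier–Hoffman's conjectures in positive characteristic*, Forum Math. Pi 12 (2024); arXiv:2205.07165.

[IKN] B.-H. Im, H. Kim, T. Ngo Dac, *The threshold for linear independence of multiple zeta values in positive characteristic*, arXiv:2604.25451.

[Lai] L. Lai, *A polynomial basis for the multizeta algebra in positive characteristic*, arXiv:2609.24773.

[Lang] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

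[M] Y. Mishiba, *Involution on a quotient space of multiple zeta values in positive characteristic*, arXiv:2601.00300.

[ND] T. Ngo Dac, *On Zagier–Hoffman's conjectures in positive characteristic*, Ann. of Math. 194 (2021), 361–392.

[Th] D. S. Thakur, *Relations between multizeta values for $\mathbb F_q[t]$*, Int. Math. Res. Not. (2009), 2318–2346.

[To] G. Todd, *A conjectural characterization for $\mathbb F_q(t)$-linear relations between multizeta values*, J. Number Theory 187 (2018), 264–287.

[Ts] H.-C. Tsui, *Mishiba's conjecture on the coaction of ∞-adic multiple zeta values*, arXiv:2609.30823.
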